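\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ua}{\mathsf{a}}
\newcommand{\ub}{\mathsf{b}}
\newcommand{\uc}{\mathsf{c}}
\newcommand{\uf}{\mathsf{f}}
\newcommand{\uq}{\mathsf{q}}
\newcommand{\ux}{\mathsf{x}}
\newcommand{\uy}{\mathsf{y}}
\newcommand{\uN}{\mathsf{N}}
\newcommand{\uO}{\mathsf{O}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
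\newcommand{\Ptime}{\mathrm{P}}
\newcommand{\SP}{\#\mathrm{P}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Poin}{Poin}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[lem]{Remark}

\begin{document}

\title{Complexity of the Betti numbers of abelian arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Betti numbers of the complement of a hyperplane or toric arrangement are signed sums over subsets of the arrangement. Bibby left open whether unimodular abelian arrangements admit a combinatorial formula as well. We prove that computing their Betti numbers is PSPACE-complete, already for normal crossing arrangements defined by graphs. We also prove that, unless $\mathrm{P}^{\#\mathrm{P}}=\mathrm{PSPACE}$, there is no combinatorial formula, with or without signs, even for subarrangements of the elliptic braid arrangement.
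\end{abstract}

\maketitle

\section{Introduction}\label{introduction}

This paper addresses the question of whether the Betti numbers of the complement of an abelian arrangement are given by a combinatorial formula. Such an arrangement consists of finitely many translates of abelian subvarieties of codimension one in a complex abelian variety, and it is unimodular when each of its nonempty intersections is connected. The basic examples come from graphs. Fix an elliptic curve $E$. A graph $\Gamma$ with vertex set $V$, together with a point $c_e\in E$ for each edge $e=vw$, defines a unimodular arrangement of divisors $x_w-x_v=c_e$ in $E^V$. When all the $c_e$ vanish we obtain a subarrangement of the elliptic braid arrangement, whose complement $M(\Gamma)$ is the graph configuration space of Eastwood and Huggett \cite{eastwoodhuggett}. When the $c_e$ are generic we obtain a normal crossing divisor, whose complement we call $M^{\gen}(\Gamma)$.

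For hyperplane arrangements \cite{orliksolomon} and toric arrangements \cite{moci}, the Poincar\'e polynomial of the complement is a specialization of a Tutte polynomial. Liu, Tran and Yoshinaga \cite{lty} extended this to noncompact abelian Lie groups. In the compact case, Bibby \cite{bibby} and Dupont \cite{dupont} constructed a differential graded algebra that computes the cohomology, generalizing the model of Kriz \cite{kriz} and Totaro \cite{totaro}. For unimodular arrangements Bibby presented this algebra combinatorially and obtained a formula for the Euler characteristic, leaving open the existence of a combinatorial formula for the Betti numbers \cite[Remark~4.4]{bibby}. Pagaria \cite{pagaria} then found two graphs showing that the Tutte polynomial does not determine them. Cell complexes \cite{delucchipagaria} and more general algebraic models \cite{bibbyramsey} have been constructed since, but no formula has come from them.

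We show that none should be expected. By Theorem \ref{main}, computing the Betti numbers of $M^{\gen}(\Gamma)$ is $\PSPACE$-complete. By the same theorem, every problem in $\PSPACE$ reduces to evaluating signed sums of Betti numbers of the spaces $M(\Gamma)$. Consequently, unless $\Ptime^{\SP}=\PSPACE$, the Betti numbers in neither family can be written as a sum of easily computed integers over subsets, flats, forests, orientations, or any other objects of polynomial size.

\begin{rmk}
The completeness theorem is unconditional. The nonexistence of a formula needs some hypothesis, because if $\Ptime=\PSPACE$ then the Betti numbers can be computed in polynomial time. A narrower class of formulas, the subset expansions definable in monadic second order logic, is excluded unconditionally in Remark \ref{rank}.
\end{rmk}

The difficulty is that the model of a graphic arrangement offers no fine grading from which to cut out a prescribed subcomplex. In Section \ref{cohomology} we replace edges by long chains of theta graphs and show that, in an extreme range of degrees, a suitable combination of the resulting cohomologies is governed by a Koszul complex on monomials. In Section \ref{koszul} we show that the homology of these Koszul complexes is $\PSPACE$-hard to compute. Section \ref{unimodular} puts the two together.

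Several ideas are borrowed. The Mellin transform, and the use of convolution modulo local systems, come from Gabber and Loeser \cite{gabberloeser}, Kr\"amer and Weissauer \cite{kramerweissauer}, and Bhatt, Schnell and Scholze \cite{bss}. Interpolation by series and parallel extensions goes back to work on the Tutte polynomial by Jaeger, Vertigan and Welsh \cite{jvw}. We follow Pak \cite{pak} in interpreting combinatorial formulas through counting complexity. Betti numbers were known to be $\PSPACE$-hard for varieties given by arbitrary equations, by Scheiblechner \cite{scheiblechner}, and for clique complexes, by Rudolph \cite{rudolph}.

\section{Preliminaries}\label{preliminaries}

Graphs are finite and loopless, may have multiple edges, and carry a fixed orientation. Coefficients are rational. For a graded vector space or complex $C$, we write $\Poin(C)$ for the Poincar\'e polynomial in $t$ of its homology or cohomology.

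Let $\Gamma$ have vertex set $V$ and edge set $\cE$. For an edge $e$ from $v$ to $w$, define $\alpha_e:E^V\to E$ by $\alpha_e(x)=x_w-x_v$. For $c\in E^{\cE}$ put $Y_e=\alpha_e^{-1}(c_e)$ and
$$M(\Gamma,c)=E^V\smallsetminus\bigcup_e Y_e,\qquad M(\Gamma)=M(\Gamma,0).$$
A nonempty intersection of the $Y_e$ is a translate of a power of $E$, so the arrangement is unimodular. By \cite[Theorems~3.3 and~4.1]{bibby}, $H^*(M(\Gamma,c))$ is the cohomology of $B/I$. Here $B=H^*(E^V)\otimes\Lambda(g_e:e\in\cE)$ with $\deg g_e=1$ and $dg_e=[Y_e]$. The ideal $I$ is generated by the products of the $g_e$ over sets with empty intersection, the Orlik--Solomon relations of the dependent sets with nonempty intersection, and the spaces $g_e\cdot\alpha_e^*H^1(E)$.

If the signed sum of the $c_e$ around every cycle is nonzero, then a set of divisors intersects exactly when it is a forest, and the union has normal crossings. The model is the same for all such $c$, and we write $M^{\gen}(\Gamma)$ for any of these complements.

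We say that an integer-valued function $b$ has a \textbf{combinatorial formula} if
$$b(z)=\sum_w f(z,w),$$
where $w$ runs over the binary strings of a length polynomial in the size of $z$, and $f$ is an integer-valued function computable in polynomial time. Negative terms are allowed. These functions form the class $\mathrm{GapP}$ of \cite{ffk}. They are the differences of two $\SP$ functions, so each can be computed in polynomial time with a $\SP$ oracle. Hardness and completeness always refer to polynomial-time Turing reductions.

\begin{lem}\label{upper}
The Betti numbers of $M(\Gamma)$ and of $M^{\gen}(\Gamma)$ can be computed from $\Gamma$ in polynomial space.
\end{lem}
\begin{proof}
The $k$-th Betti number is
$$\dim B^k+\dim I^{k+1}-\dim(dB^k+I^{k+1})-\dim(dB^{k-1}+I^k).$$
Each term is the rank of an integer matrix of exponential size whose entries are computable in polynomial space. The rank of an integer matrix is computable in uniform $\mathrm{NC}$ \cite{mulmuley}, hence in space polylogarithmic in the size of the matrix.
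\end{proof}

Let $\cD$ be the bounded derived category of constructible sheaves of $\Q$-vector spaces on $E$, and let $\tau_p$ denote translation by $p\in E$. Write $\delta$ for the skyscraper sheaf at $0$, and $J$ for the extension by zero of the constant sheaf on $E\smallsetminus\{0\}$. The \textbf{convolution} $K*K'$ is the direct image of $K\boxtimes K'$ under addition, and its unit is $\delta$.

If each edge of $\Gamma$ has a \textbf{label} $K_e\in\cD$, we put
$$\langle\Gamma\rangle_c=\Poin H^*\Big(E^V;\bigotimes_e\alpha_e^*\tau_{c_e}K_e\Big).$$
These cohomology groups are the stalks of a constructible complex on $E^{\cE}$. Hence $\langle\Gamma\rangle_c$ takes a constant value $\langle\Gamma\rangle_{\gen}$ on a dense Zariski open set. When every label is $J$, we get the Poincar\'e polynomial of $H_c^*(M(\Gamma,c))$, which carries the same information as the Betti numbers by Poincar\'e duality.

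Let $\cR$ be the Grothendieck group of $\cD$ with respect to direct sums. It is a $\Z[t^{\pm1}]$-module with $tK=K[-1]$. We extend $\langle\Gamma\rangle_c$ multilinearly to labels in $\cR$, and we extend scalars when necessary. By proper base change, two consecutive edges through a vertex of degree two, labelled $K$ and $K'$, can be replaced by one edge labelled $K*K'$; their translations add. When $c=0$, two parallel edges can be replaced by one edge labelled $K\otimes K'$.

Let $\cU\subset\cD$ consist of the complexes whose cohomology sheaves are unipotent local systems. It is closed under cones and direct summands, and $\tau_pL\cong L$ for $L\in\cU$. It is also an ideal for convolution, because $K*\Q_E$ is a constant complex.

Let $S=\Q[[x,y]]$, with maximal ideal $\fm$. Let $\cL$ be the rank one local system of $S$-modules on which a basis of $\pi_1(E)$ acts by $\exp x$ and $\exp y$. We use the \textbf{Mellin transform} in the dual form
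$$\cF(K)=R\Hom_S\big(R\Gamma(E;K\otimes\cL),S\big).$$
We grade it homologically, so that $H_i(\cF(K)\otimes^L_S\Q)$ is dual to $H^i(E;K)$. The following properties are standard; compare \cite[Section~2]{bss}.

\begin{lem}\label{mellin}
The contravariant exact functor $\cF$ has the following properties.
\begin{enumerate}[(1)]
\item It is symmetric monoidal from $*$ to $\otimes_S^L$, and $\cF(\delta)=S$.
\item For $L\in\cU$, the complex $\cF(L)$ is the $\Q$-dual of the fiber of $L$, with $x$ and $y$ acting, up to a common sign, by the logarithms of the monodromy. This is an anti-equivalence between $\cU$ and the derived category of complexes of $S$-modules with finite-dimensional total homology. It takes $\otimes$ to $\otimes_\Q$, on which $x$ and $y$ act by the Leibniz rule.
\item If $L$ is a unipotent local system of rank $r$, then $\cF(J\otimes L[1])$ is the kernel of a surjection $S^r\to\cF(L)$.
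\end{enumerate}
\end{lem}
\begin{proof}
The pullback of $\cL$ under addition is $\cL\boxtimes_S\cL$, so (1) is the K\"unneth formula. Since $E$ is aspherical, an object of $\cU$ is the same as a complex $C$ of $S$-modules with finite-dimensional total cohomology. Its cohomology twisted by $\cL$ is $C[-2]$, and $R\Hom_S(C[-2],S)$ is the $\Q$-dual of $C$ by local duality. This gives (2). For (3), apply $\cF$ to the triangle $J\otimes L\to L\to\delta^{\oplus r}$. The resulting map $S^r\to\cF(L)$ is surjective by Nakayama's lemma, since modulo $\fm$ it is dual to the injection of $H^0(E;L)$ into the stalk at $0$.
\end{proof}

\section{Rational Cohomology}\label{cohomology}

For a graph $G$, consider the Koszul complex
$$\Kos(G)=\Q[u_e:e\in\cE]/(u_e^2:e\in\cE)\otimes\Lambda(\theta_v:v\in V),\qquad \partial\theta_v=\prod_{e\ni v}u_e,$$
where $u_e$ has degree $0$ and $\theta_v$ has degree $1$. Let $\kappa_G(t)=\Poin(\Kos(G))$. In this section we recover $\kappa_G$ from graphic elliptic arrangements.

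Let $L_a$ be the unipotent local system with $\cF(L_a)=S/\fm^a$. Its rank is $r_a=a(a+1)/2$, and $L_1=\Q_E$. Put
$$P_a=J\otimes L_a[1],\qquad X_d=J\otimes L_d^\vee[1].$$
Dualizing the minimal resolution of $S/\fm^d$ gives a resolution $0\to S\to S^{d+1}\to S^d$ of $\cF(L_d^\vee)$, whose first map lists the monomials of degree $d$. Thus Lemma \ref{mellin}(3) gives
\begin{equation}\label{transforms}
\cF(P_a)\cong\fm^a\oplus S^{r_a-1},\qquad
\cF(X_d)\cong\Big(S\xrightarrow{(x^d,\,x^{d-1}y,\,\dots,\,y^d,\,0,\,\dots,\,0)}S^{r_d+1}\Big),
\end{equation}
where the second complex lies in degrees $1$ and $0$.

Let $\Theta_{a,b}$ be the graph made of three directed paths, of lengths $1$, $a$ and $b$, from one terminal vertex to another, with all edges labelled $J$. When $c=0$, inserting it in a larger graph has the same effect as inserting one edge labelled
$$T_{a,b}=J\otimes J^{*a}\otimes J^{*b}.$$

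\begin{lem}\label{theta}
In $\cR$, each $P_a$ and each $X_d$ is a $\Z[t^{\pm1}]$-linear combination of the classes $T_{i,j}$.
\end{lem}
\begin{proof}
The natural map $\delta\to P_1=J[1]$ has cone $\Q_E[1]$. Since $\cU$ is an ideal, the cone $C_a$ of $\delta\to P_1^{*a}$ lies in $\cU$. Since $J\otimes\delta=0$, we have
\begin{equation}\label{Tab}
T_{a,b}\cong J\otimes C_a\otimes C_b[-a-b].
\end{equation}
The transform of $\delta\to P_1^{*a}$ is the multiplication map from the $a$-th derived tensor power of $\fm$ to $S$. Now $\mathrm{Tor}_1(\fm,\fm^j)=\mathrm{Tor}_2(\Q,\fm^j)=0$, and the kernel of $\fm\otimes\fm^j\to\fm^{j+1}$ is $\mathrm{Tor}_1(\Q,\fm^j)\cong\Q^j$. All of these modules are completions of graded ones. The kernel lies in degree $j+1$, the lowest degree of $\fm\otimes\fm^j$, so it is a direct summand. By induction, the derived tensor power is the sum of $\fm^a$ and of copies of $\Q[i]$ with $i\geq0$. The latter admit no nonzero maps to $S$.

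It follows that $C_a$ is the sum of $L_a[1]$ and shifts of $\Q_E$, and that $C_1=\Q_E[1]$. By \eqref{Tab}, $J\otimes L_a\otimes L_b$ is therefore a combination of $T_{a,b}$, $T_{a,1}$, $T_{1,b}$ and $T_{1,1}$. Taking $b=1$ settles the case of $P_a$.

We have $L_a\cong\Sym^{a-1}L_2$, because $\Sym^{a-1}(S/\fm^2)$ is a cyclic module of dimension $r_a$ killed by $\fm^a$. The local system $L_2$ has rank three and trivial determinant, so Pieri's rule for $\mathrm{SL}_3$ gives
$$L_d\otimes L_d\cong L_d^\vee\oplus(L_{d+1}\otimes L_{d-1}),$$
where $L_0=0$. This settles the case of $X_d$.
\end{proof}

Let $Z_d\in\cU$ be the complex for which $\cF(Z_d)$ is the Koszul complex on the $d+1$ monomials of degree $d$. The next lemma shows that, outside a bounded range of degrees, a convolution power of $X_d$ has no singularity at the origin and is a multiple of $Z_d$.

\begin{lem}\label{power}
Let $r=r_d$ and $n>r$. Then
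$$X_d^{*n}=q_n(t)Z_d+U_n$$
in $\cR$, where $U_n\in\cD$ has no cohomology sheaves above degree $r$, and $q_n$ is a polynomial such that $(r+1+t)^n-(1+t)^{d+1}q_n(t)$ has degree at most $r$.
\end{lem}
\begin{proof}
The symmetric group $S_n$ acts on $X_d^{*n}$, and idempotents split in $\cD$. Let $\pi\in\Q[S_n]$ be the central idempotent of the partitions with more than $r$ rows. Put $U'_n=\pi X_d^{*n}$ and $U_n=(1-\pi)X_d^{*n}$.

The natural map $\delta^{\oplus r}\to X_d$ has its cone in $\cU$. So does its $n$-th convolution power, an equivariant map $(\Q^r)^{\otimes n}\otimes\delta\to X_d^{*n}$. Since $\pi$ kills $(\Q^r)^{\otimes n}$, this map is the direct sum of $0\to U'_n$ and a map $\delta^{\oplus r^n}\to U_n$. Therefore $U_n'$ lies in $\cU$, and so does the cone $C$ of the second map.

By \eqref{transforms}, we may write $\cF(X_d)=S\otimes W$, where $W=W_0\oplus W_1$ is graded with $\dim W_0=r+1$ and $\dim W_1=1$. The differential is $\sum_{i=0}^rf_iD_i$, where the $D_i$ form a basis of $\Hom(W_1,W_0)$ and the $f_i$ are the entries in \eqref{transforms}. Thus $W$ is a graded module over the Hopf superalgebra $\Lambda=\Lambda(D_0,\dots,D_r)$. We have $\cF(X_d^{*n})=S\otimes W^{\otimes n}$, with differential given by the same formula. The group $S_n$ acts on $W^{\otimes n}$ with Koszul signs and commutes with $\Lambda$.

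The degree $j$ part of $W^{\otimes n}$ is induced from a representation of $S_j\times S_{n-j}$ on which $S_j$ acts by the sign character. All of its constituents have at least $j$ rows. Hence $\cF(U_n)=S\otimes(1-\pi)W^{\otimes n}$ vanishes above degree $r$, and so does the homology of $\cF(C)$. By Lemma \ref{mellin}(2), $C$ has no cohomology sheaves above degree $r$. The same then holds for $U_n$.

The sign-isotypic part of $W^{\otimes(r+1)}$ is
$$W'\cong\bigoplus_j\Lambda^{r+1-j}W_0\otimes W_1^{\otimes j},$$
which has dimension $2^{r+1}$. The socle generator $D_0\cdots D_r$ of $\Lambda$ maps $W_1^{\otimes(r+1)}$ isomorphically onto $\Lambda^{r+1}W_0$. So $W'$ is free of rank one over $\Lambda$, and $W'\otimes W^{\otimes(n-r-1)}$ is free as well. An irreducible representation of $S_n$ with more than $r$ rows contains the sign representation of $S_{r+1}$. Its multiplicity space in $W^{\otimes n}$ is therefore a summand of this free module. As $\Lambda$ is local, we conclude that $\pi W^{\otimes n}$ is a free graded $\Lambda$-module.

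Hence $\cF(U_n')$ is a sum of shifts of the Koszul complex on $f_0,\dots,f_r$, which in turn is a sum of shifts of $\cF(Z_d)$. Since $U'_n\in\cU$, Lemma \ref{mellin}(2) gives $U_n'=q_n(t)Z_d$, where $(1+t)^{d+1}q_n$ is the graded dimension of $\pi W^{\otimes n}$. The graded dimension of $W^{\otimes n}$ is $(r+1+t)^n$, and the last assertion follows.
\end{proof}

From now on, fix $\Delta=14$ and $\nu=2\Delta+8$, and put
$$X_0=P_{\nu+1}-P_\nu-(\nu+1)\delta\in\cR.$$
By \eqref{transforms}, its transform is the formal difference $\fm^{\nu+1}-\fm^\nu$. Its role is to replace the two variables $x,y$ by a single variable.

Let $G$ be a graph with $m$ edges whose vertex degrees satisfy $1\leq d_v\leq\Delta$. Let $\widehat G$ be the cone over $G$, obtained by joining a new vertex to every vertex of $G$. We label each edge of $G$ by $Z_2*X_0$, and the new edge at $v$ by $Z_{d_v}$.

\begin{lem}\label{cone}
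For every $c$, we have $\langle\widehat G\rangle_c=(1+t)^{4m+2}\kappa_G(t)$.
\end{lem}
\begin{proof}
All labels are combinations of objects of $\cU$, so we may take $c=0$. Setting the coordinate of the new vertex to $0$ removes a factor $(1+t)^2$.

Give each edge $e$ of $G$ variables $x_e,y_e$, and record them in a binary linear form $z_e=x_e\xi+y_e\eta$. Define $z_v$ in the same way for the new edge at $v$. The dual of our cohomology is the homology of $\pi_1(E^V)$ with coefficients in the external tensor product of the transforms of the labels. The logarithms of the monodromy in the factor $v$ act by the two coefficients of $z_v+\sum_{e\ni v}\pm z_e$, and group homology is the derived quotient by these linear forms. It therefore substitutes $\sum_{e\ni v}\mp z_e$ for $z_v$.

So let $K$ be the Koszul complex, over the polynomial ring $T=\Q[x_e,y_e:e\in\cE]$, on the coefficients of the binary forms
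$$z_e^2\quad(e\in\cE),\qquad\Big(\sum_{e\ni v}\pm z_e\Big)^{d_v}\quad(v\in V).$$
All homology below has finite length and is supported at the origin, so completion makes no difference. With $\fm_e=(x_e,y_e)$, we obtain
\begin{equation}\label{difference}
\frac{\langle\widehat G\rangle_c}{(1+t)^2}=\sum_{\mathbf n\in\{\nu,\nu+1\}^{\cE}}(-1)^{\sum_e(\nu+1-n_e)}\Poin\Big(K\otimes_T\prod_e\fm_e^{n_e}\Big).
\end{equation}
Modulo the coefficients of the $z_e^2$, the form attached to $v$ equals $\pm d_v!\prod_{e\ni v}z_e$. After an invertible change of Koszul generators, we may therefore replace it by $\prod_{e\ni v}z_e$.

We compute \eqref{difference} on $\PP=(\PP^1)^{\cE}$, with homogeneous coordinates $[x_e:y_e]$. For $i\in\cE\sqcup V$, let $W_i$ be the space of Koszul generators attached to $i$. It has dimension $3$ for an edge and $d_v+1$ for a vertex $v$. The coefficients of the $i$-th binary form are sections of a line bundle $\ell_i$ on $\PP$. They have no common zero, because a product of nonzero linear forms is nonzero. We thus have exact sequences of vector bundles
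$$0\to R_i\to W_i\otimes\cO\to\ell_i\to0,$$
and $R=\bigoplus_iR_i$ has rank $2m+\sum_vd_v=4m$.

Consider the sheaf of algebras $\cS=\bigoplus_{\mathbf j\geq0}\cO(\mathbf j)$ and the Koszul complex $\cK=\cS\otimes\Lambda(\bigoplus_iW_i)$. The terms of $\cK(\mathbf n)$ have no higher cohomology, and
$$H^0(\PP;\cK(\mathbf n))=K\otimes_T\prod_e\fm_e^{n_e}.$$
Filter $\cK$ by the powers of the ideal generated by $R$. Locally on $\PP$ this filtration of complexes splits, and its graded pieces are
$$\Lambda^kR[k]\otimes\cS\otimes\Lambda\Big(\bigoplus_i\ell_i\Big)=\bigoplus_{\mathbf j\geq0}\Lambda^kR[k]\otimes\cO(\mathbf j)\otimes\widetilde K_{\mathbf j}.$$
Here $\widetilde K$ is the multigraded Koszul complex over $\Q[u_e:e\in\cE]$ on the monomials $u_e^2$ and $\prod_{e\ni v}u_e$. It is quasi-isomorphic to $\Kos(G)$. The homology sheaves $\cH_p$ of $\cK$ are therefore vector bundles, filtered by copies of bundles $\Lambda^kR\otimes\cO(\mathbf j)$ with $\mathbf j\geq0$, and
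\begin{equation}\label{ranks}
\sum_p\rk(\cH_p)\,t^p=(1+t)^{4m}\kappa_G(t).
\end{equation}

Each $\Lambda^kR_i$ has a finite left resolution
$$\cdots\to\Lambda^{k+2}W_i\otimes\ell_i^{-2}\to\Lambda^{k+1}W_i\otimes\ell_i^{-1}\to\Lambda^kR_i\to0.$$
Tensoring these together resolves $\Lambda^kR$ by sums of line bundles whose degree on the factor $e=vw$ is at least $-6-(d_v+1)-(d_w+1)\geq-\nu$. So $\cH_p(\mathbf n)$ has no higher cohomology when all $n_e\geq\nu$. The $p$-th homology of $H^0(\PP;\cK(\mathbf n))$ is then $H^0(\PP;\cH_p(\mathbf n))$, which has dimension $\chi(\cH_p(\mathbf n))$. By Riemann--Roch, this is a polynomial of degree at most one in each $n_e$, and the coefficient of $\prod_en_e$ is $\rk\cH_p$. The alternating sum \eqref{difference} extracts this coefficient, and \eqref{ranks} finishes the proof.
\end{proof}

Let $G_n$ be the labelled graph obtained from $\widehat G$ as follows. Each edge of $G$ is replaced by a path with $n$ edges labelled $X_2$ and one edge labelled $X_0$. The new edge at $v$ is replaced by a path with $n$ edges labelled $X_{d_v}$. Put
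$$w_G(t)=(4+t)^m\prod_{v\in V}(r_{d_v}+1+t).$$

\begin{thm}\label{recover}
There is an absolute constant $C$ with the following property. If $G$ has $m$ edges and all its degrees are between $1$ and $\Delta$, and if $n>Cm$, then for every $c$ the polynomial part of the rational function
$$(1+t)^{m+|V|-2}\,w_G(t)^{-n}\,\langle G_n\rangle_c$$
is $\kappa_G(t)$.
\end{thm}
\begin{proof}
Replace each path by a single edge labelled by the convolution of its labels. We expand rational functions at $t=\infty$. By Lemma \ref{power},
$$\frac{X_d^{*n}}{(r_d+1+t)^n}=\frac{Z_d}{(1+t)^{d+1}}+O(t^{r_d-n})Z_d+O(t^{-n})U_n.$$
Expand $w_G^{-n}\langle G_n\rangle_c$ multilinearly. Since $3m+\sum_v(d_v+1)=5m+|V|$, the main term is $(1+t)^{-5m-|V|}\langle\widehat G\rangle_c$. By Lemma \ref{cone} this equals $(1+t)^{2-m-|V|}\kappa_G$.

Every other term is $O(t^{r_\Delta-n})$ times the Poincar\'e polynomial of a complex on $E^{|V|+1}$. That complex is a tensor product of $m+|V|$ factors, whose cohomology sheaves vanish above a degree that does not depend on $n$ or $G$. As $|V|\leq2m$, its Poincar\'e polynomial has degree $O(m)$. So these terms contribute $O(t^{Cm-n})$ for a suitable $C$.
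\end{proof}

\section{Koszul Complexes}\label{koszul}

We now show that $\kappa_G$ is hard to compute. One multigraded summand of $\Kos(G)$ is the chain complex of the independence complex of $G$. However, $\kappa_G$ does not record the multigrading, so we must isolate the contribution of such a summand by other means.

Call a family of subsets of $V$ \textbf{convex} if it contains every set lying between two of its members. A convex family spans a chain complex: a set $\sigma$ has degree $|\sigma|$, and the differential is the simplicial boundary with the terms outside the family omitted. We define convex families by placing conditions on the vertices and edges of a graph.

The conditions at a vertex $v$ are $\ua$ (no condition), $\ub$ ($v\in\sigma$) and $\uc$ ($v\notin\sigma$). The conditions on an edge are $\uN$ (not both ends are in $\sigma$), $\uO$ (at least one end is in $\sigma$), and the nine products $\ux\otimes\uy$ of conditions on its two ends. The \textbf{value} of the graph is the Poincar\'e polynomial of the resulting complex. We extend it multilinearly to $\Q(t)$-linear combinations of conditions.

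The span $U$ of $\ua,\ub,\uc$ is an algebra under conjunction, with unit $\ua$. Put
$$\uf=\ub+\uc,\qquad\uq=\ua-\uf,$$
so that $\uq,\ub,\uc$ are orthogonal idempotents. An isolated vertex with condition $\ua$, $\ub$ or $\uc$ contributes a factor $0$, $t$ or $1$, respectively. Let $(\ux,\uy)$ be the factor contributed by the condition $\ux\uy$. This is a nondegenerate symmetric form on $U$.

Write $I_G(t)$ for the value when every edge has condition $\uN$. It is the Poincar\'e polynomial of the augmented chain complex of the independence complex. For independence complexes, the following rules and the resulting reduction to degree three are known \cite{csorba,barmak}.

\begin{lem}\label{rules}
The following replacements preserve the value of any graph. In (1) and (2), the interior vertices of the path lie on no other edge and carry no condition.
\begin{enumerate}[(1)]
\item A path of two $\uN$-edges can be replaced by one $\uO$-edge.
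\item A path of three $\uN$-edges with distinct nonadjacent ends can be contracted to a vertex, if the value is multiplied by $t$.
\item A leaf with condition $\ux$, attached by an $\uN$-edge, can be replaced by the condition $\uN(\ux)$ on its neighbor, where $\uN(\ua)=\ub$, $\uN(\ub)=t\uc$ and $\uN(\uc)=\ua$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), the sets containing neither end form a subcomplex. It is acyclic, because the middle vertex is unconstrained there, and the quotient is the required complex. The same argument gives $\uN(\ua)=\ub$, and the other two cases of (3) are immediate.

For (2), use (1) to obtain an $\uO$-edge $vw$ followed by an $\uN$-edge $wv'$. Let $C_{ij}$ be the complex on the remaining vertices when the memberships of $v$ and $v'$ are fixed to be $i,j\in\{0,1\}$. Deleting $v'$ and deleting $v$ give maps $\phi:C_{11}\to C_{10}$ and $\psi:C_{10}\to C_{00}$. An allowed set meets $\{v,w,v'\}$ in $\{v,v'\}$, $\{v,w\}$, $\{v\}$ or $\{w\}$. Up to signs and a shift by one, our complex is therefore the cone of
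$$C_{11}\oplus C_{10}\to C_{10}\oplus C_{00},\qquad(g,h)\mapsto(\phi g+h,\psi h).$$
Cancelling the identity component leaves the cone of $\psi\phi$. By convexity, this is the complex of the contracted graph.
\end{proof}

The next lemma also follows from \cite{rudolph} and Lemma \ref{rules}(2). We include a short direct proof.

\begin{lem}\label{independence}
Computing $I_G$ for graphs of maximum degree three is $\PSPACE$-hard.
\end{lem}
\begin{proof}
The satisfying assignments of a 3-CNF formula in $n$ variables induce a subgraph of the $n$-cube, and deciding whether this subgraph is connected is $\PSPACE$-complete \cite{gkmp}. We may assume that no clause contains a pair of opposite literals. Form a graph whose vertices are the $2n$ literals and the clauses. Join each literal to its negation and to the clauses that contain it.

The independent sets whose literals miss some clause form a subcomplex. It is acyclic: filter by the number of literals, and note that the missed clauses are unconstrained. The quotient is spanned by the consistent sets of literals that meet every clause. In degree $n$ these are the satisfying assignments, and in degree $n-1$ they are the edges of the cube joining two satisfying assignments. An $n$-cycle is thus a function on satisfying assignments that changes sign along each edge. As the cube is bipartite, the coefficient of $t^n$ in $I_G$ is the number of connected components.

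Finally, apply Lemma \ref{rules}(2) in reverse to split vertices until all degrees are at most three.
\end{proof}

By Lemma \ref{rules}, the twelve labels $\uN$, $\uN^2=\uO$, $\uN^3$ and $\ux\otimes\uy$ span an algebra under concatenation of edges, where $\uN^k$ stands for a path of length $k$. Its multiplication is given by
\begin{gather*}
\uN^4=t\uN,\qquad(\ux\otimes\uy)(\ux'\otimes\uy')=(\uy,\ux')\,\ux\otimes\uy',\\
\uN\cdot(\ux\otimes\uy)=\uN(\ux)\otimes\uy,\qquad(\ux\otimes\uy)\cdot\uN=\ux\otimes\uN(\uy).
\end{gather*}
The operator $\uN$ on $U$ is self-adjoint and its cube is $t$. Sending $\uN$ to $(\rho,\uN)$ and $\ux\otimes\uy$ to $(0,(\uy,-)\ux)$ therefore identifies this algebra with
$$\fA=\Q(t)[\rho]/(\rho^3-t)\times\End(U).$$
Let $U_0$ be the span of $\ua$ and $\uf$, which is a complement to $\ub-t\uc$ in $U$. Let $\fB\subset\fA$ consist of the elements whose second component kills $\ub-t\uc$ and has image in $U_0$. Then
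$$\fB\cong\Q(t)[\rho]/(\rho^3-t)\times\End(U_0).$$
This algebra has dimension seven. It contains $U_0\otimes U_0$, since $U_0$ is orthogonal to $\ub-t\uc$.

Give $\theta_v\in\Kos(G)$ the multidegree of $\prod_{e\ni v}u_e$. The part of multidegree $\mathbf j$ has a basis indexed by the sets $\sigma$ that contain $j_e$ or $j_e-1$ ends of each edge $e$. Here $0\leq j_e\leq3$. Summing over $\mathbf j$, we see that $\kappa_G$ is the value of $G$ when every edge has the label
$$\mu=\uc\otimes\uc+\uN+\uO+\ub\otimes\ub.$$
Taking the conjunctions of these four conditions in pairs shows that two parallel edges labelled $\mu$ amount to one edge labelled $\mu'=\mu+2\,\uf\otimes\uf$. Thus every word in $\mu$ and $\mu'$ is realized by a chain of single and double edges.

\begin{lem}\label{dense}
The words in $\mu$ and $\mu'$ form a Zariski dense subset of $\fB$.
\end{lem}
\begin{proof}
We compute $\mu(\ua)=(1+t)\uf$, $\mu(\ub)=t(\ua+\uf)$ and $\mu(\uc)=\ua+\uf$. So $\mu$ and $\mu'$ lie in $\fB$, and in the basis $\ua,\uf$ we have
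$$\mu=\big(\rho+\rho^2,(1+t)A\big),\qquad\mu'=\big(1,\diag(1,3)\big)\mu,\qquad A=\begin{pmatrix}0&1\\1&1\end{pmatrix}.$$
Over an algebraic closure of $\Q(t)$, the group of units of $\fB$ is $\mathbb G_m^3\times\mathrm{GL}_2$. The closure $H$ of the set of words in this group is a closed subsemigroup, and hence a subgroup.

The group $H\cap\mathrm{GL}_2$ contains $\diag(1,3)$ and is normalized by $A$. Its Lie algebra therefore contains $\diag(0,1)$ and is stable under conjugation by $A$. In an eigenbasis of $A$, this conjugation scales the two off-diagonal matrix units by $-(3\pm\sqrt5)/2$. Both off-diagonal entries of $\diag(0,1)$ in that basis are nonzero, since it preserves neither eigenline. So the Lie algebra contains both matrix units, as well as an element of nonzero trace, and it equals $\mathfrak{gl}_2$. Thus $H\supseteq\mathrm{GL}_2$.

The image of $\mu$ in $\mathbb G_m^3$ has coordinates $s(1+s)$, where $s$ runs over the cube roots of $t$. These are multiplicatively independent, by unique factorization in $\overline{\Q}[t^{1/3}]$. Hence $H$ is the whole group of units.
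\end{proof}

\begin{thm}\label{koszulthm}
Computing $\kappa_G$ for graphs whose degrees are between $1$ and $14$ is $\PSPACE$-hard.
\end{thm}
\begin{proof}
Let $G$ have maximum degree three. We first express $I_G$ as the value of a graph with only three different labels, all in $\fB$. Put
$$\overline\uN=\uN-\ua\otimes\uc-\uc\otimes\ua+\uc\otimes\uc.$$
This label gives zero as soon as either end carries the condition $\ub$ or $\uc$, and it agrees with $\uN$ when both ends carry $\uq$. As an operator it kills $\ub$ and $\uc$ and sends $\ua$ to $-\uq$, so it lies in $\fB$.

For $Q\subseteq V$, let $I^Q$ be the value of the subgraph induced on $Q$, with $\uq$ at every vertex and $\overline\uN$ on every edge. Expand $I_G$ by inserting $\ua=\uq+\ub+\uc$ at each vertex. An $\uN$-edge with $\uc$ at one end imposes nothing, and one with $\ub$ at one end imposes $\uc$ at the other. Hence
\begin{equation}\label{expansion}
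I_G=\sum_{(Q,B)}t^{|B|}I^Q,
\end{equation}
where the sum is over disjoint sets $Q,B\subseteq V$ such that no edge joins $B$ to $Q\cup B$.

Define three elements of $\fB$ by
$$\beta_1=\ua\otimes\ua-\uq\otimes\uq,\qquad\beta_2=\overline\uN+\beta_1,\qquad\beta_3=\frac{\uq\otimes\uf}{1+t}+\frac{\uf\otimes(\uf-t\uq)}{(1+t)^2}.$$
Let $G^+$ have two vertices $v,v'$ for each $v\in V$, with an edge from $v$ to $v'$ labelled $\beta_3$. For each edge $vw$ of $G$, it has an edge $vw$ labelled $\beta_2$ and edges $vw'$, $v'w$, $v'w'$ labelled $\beta_1$. Its degrees are between $1$ and $7$.

Insert $\ua=\uq+\uf$ at every vertex of $G^+$. Let $Q$ be the set of $v$ that receive $\uq$, and let $B$ be the set of $v$ for which $v'$ receives $\uq$. The label $\beta_1$ gives zero if both ends have $\uq$, and imposes nothing otherwise. The label $\beta_2$ becomes $\overline\uN$ if both ends have $\uq$, and imposes nothing otherwise. An isolated vertex contributes $1+t$ with $\uf$, and $-(1+t)$ with $\uq$. Including these factors, the edge $vv'$ contributes $0$ if $v\in Q\cap B$, it contributes $t$ if $v\in B\smallsetminus Q$, and it contributes $1$ if $v\notin B$. By \eqref{expansion}, the value of $G^+$ is $I_G$.

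Suppose that $\beta_i$ occurs $k_i$ times. If we vary the three labels in $\fB$, the value is homogeneous of degree $k_i$ in the $i$-th label. It is therefore a trilinear function of the symmetric powers $\beta_i^{\otimes k_i}\in\Sym^{k_i}\fB$. By Lemma \ref{dense}, the space $\Sym^k\fB$, of dimension $\binom{k+6}{6}$, is spanned by the elements $\omega^{\otimes k}$, where $\omega$ is a word in $\mu$ and $\mu'$.

A basis of such elements can be found in polynomial time. Start with the list $\mu,\mu'$. Whenever $\omega$ is on the list and $\mu\omega$ or $\mu'\omega$ enlarges the span, add that word. When the process stops, the span is stable under multiplication by $\mu$ and $\mu'$, so it is all of $\Sym^k\fB$. The words have length $O(k^6)$, and the linear algebra over $\Q(t)$ involves polynomials of polynomial degree and bit size.

Expanding each $\beta_i^{\otimes k_i}$ in such a basis expresses $I_G$ as a computable linear combination of polynomially many $\kappa_{G'}$. Each $G'$ is obtained from $G^+$ by replacing edges with chains of single and double edges. It has polynomial size, and its degrees are between $1$ and $14$. The theorem now follows from Lemma \ref{independence}.
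\end{proof}

\section{Unimodular Abelian Arrangements}\label{unimodular}

We can now state the main result.

\begin{thm}\label{main}
Let $E$ be any complex elliptic curve.
\begin{enumerate}[(1)]
\item Computing the Betti numbers of $M^{\gen}(\Gamma)$ from the graph $\Gamma$ is $\PSPACE$-complete.
\item If $b$ is the function $(\Gamma,i)\mapsto\dim H^i(M(\Gamma);\Q)$, then $\Ptime^{\SP^{\,b}}=\PSPACE$.
\item If the Betti numbers of the spaces $M(\Gamma)$, or those of the spaces $M^{\gen}(\Gamma)$, have a combinatorial formula, then $\Ptime^{\SP}=\PSPACE$.
\end{enumerate}
\end{thm}

We first illustrate how labels encode Betti numbers in a small case.

\begin{ex}
The space $M(\Theta_{2,1})$ is the configuration space of three points on $E$. Since $\fm\otimes\fm\cong\fm^2\oplus\Q$, we have $C_2\cong L_2[1]\oplus\Q_E$, and \eqref{Tab} gives $T_{2,1}=t^2P_2+t^3P_1$. By \eqref{transforms}, the cohomologies of $P_2$ and $P_1$ have Poincar\'e polynomials $5+2t$ and $2+t$. Therefore
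$$\langle\Theta_{2,1}\rangle_0=(1+t)^2(5t^2+4t^3+t^4).$$
Removing the factor $E$ and applying Poincar\'e duality gives $1+4t+5t^2$, in agreement with \cite[Example~4.2]{bibby}.
\end{ex}

Theorems \ref{recover} and \ref{koszulthm} involve labels that are linear combinations of theta graphs. Expanding all of them produces exponentially many terms. For part (1) we avoid this expansion by using generic parallel edges as parameters for interpolation.

A \textbf{network} is a labelled graph with two terminal vertices. We regard a label as a network with one edge, and we write $*$ for series composition. For linear combinations of networks, we write $\Theta\approx\Theta'$ if substituting them for an edge of any labelled graph gives the same value of $\langle\,\cdot\,\rangle_{\gen}$. This relation is compatible with series and parallel composition.

Once its translations are chosen, a network $\Theta$ determines a complex $K_\Theta\in\cD$: set the first terminal to $0$ and take the direct image to the coordinate of the second. By the projection formula, the value of a graph containing $\Theta$ is $\Poin H^*(E;K_\Theta\otimes\cG)$, where $\cG\in\cD$ depends only on the rest of the graph.

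Let $s(\Theta)$ be the Poincar\'e polynomial of the generic stalk of $K_\Theta$, for generic translations. It respects $\approx$, since $(1+t)^2s(\Theta)$ is the generic value of $\Theta$ in parallel with $\delta$. Let $\Theta^\circ$ be $\Theta$ with an extra edge labelled $J$ between its terminals. We extend both operations linearly.

\begin{lem}\label{puncture}
We have $\delta^\circ\approx\delta$, and $\Theta^{\circ\circ}\approx\Theta^\circ+t\,s(\Theta)\delta$ for every network $\Theta$. Moreover $\Theta_{a,b}\approx T_{a,b}+h_{a,b}\delta$ for some $h_{a,b}\in\Z[t^{\pm1}]$.
\end{lem}
\begin{proof}
The first relation holds because $\tau_p\delta\otimes\tau_qJ=\tau_p\delta$ for $p\neq q$.

For the others, let $K\in\cD$ have locally constant cohomology sheaves near a point $p\neq q$. We claim that the restriction map
\begin{equation}\label{arc}
H^*(E;\tau_qJ\otimes K)\to H^*(K_p)
\end{equation}
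is zero. Join $q$ to $p$ by an embedded arc that contains no singular point of $K$ other than possibly $q$. The map factors through the cohomology of this arc. That is the compactly supported cohomology of a half-open interval with locally constant coefficients, which vanishes.

Apply the claim to $K=K_\Theta\otimes\cG$ and a generic point $p$. The long exact sequence of the triangle
$$\tau_pJ\otimes\tau_qJ\otimes K\to\tau_qJ\otimes K\to K_p$$
breaks into short exact sequences, and this is the second relation.

The complex of $\Theta_{a,b}$ is $\tau_qJ\otimes\tau_pP_1^{*a}\otimes\tau_{p'}P_1^{*b}[-a-b]$, with $p,p',q$ generic. It maps to $\tau_qJ\otimes\tau_pC_a\otimes\tau_{p'}C_b[-a-b]$, which is isomorphic to $\tau_qT_{a,b}$ by \eqref{Tab}. The cone is supported on $\{p,p'\}$, and its stalks depend only on $a$ and $b$. After tensoring with $\cG$, the map to the cohomology of the cone factors through the stalks at $p$ and $p'$. It is zero by \eqref{arc}, which gives the last relation.
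\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The upper bounds in (1) and (2) follow from Lemma \ref{upper}. By Theorems \ref{recover} and \ref{koszulthm}, it is $\PSPACE$-hard to compute $\langle\Gamma\rangle_0$, and also to compute $\langle\Gamma\rangle_{\gen}$, for the graphs $\Gamma=G_n$. Their labels belong to the fixed finite set $\{X_0,X_1,\dots,X_{14}\}$.

Suppose first that $c=0$. By Lemma \ref{theta}, each of these labels is a fixed $\Z[t^{\pm1}]$-linear combination of $\delta$ and of the $T_{a,b}$. Expand $\langle G_n\rangle_0$ multilinearly. In each term, replace the edges labelled $T_{a,b}$ by copies of $\Theta_{a,b}$, and contract the edges labelled $\delta$. No loop is created, since each subdivided edge of $\widehat G$ contains at most one $\delta$. We obtain a graph $\Gamma'$ of polynomial size with all labels $J$, whose value is $\Poin H_c^*(M(\Gamma'))$.

Thus each coefficient of $\langle G_n\rangle_0$ is a sum, over strings of polynomial length, of a polynomial-time computable integer times a value of $b$. Such a sum is a difference of two functions in $\SP^{\,b}$, which proves (2). If $b$ has a combinatorial formula, substituting it gives a combinatorial formula for these coefficients. Then $\PSPACE\subseteq\Ptime^{\SP}$, which proves (3) for $M(\Gamma)$.

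Now take $c$ generic. By Lemmas \ref{theta} and \ref{puncture}, each of the fifteen labels $X$ satisfies
$$X\approx\lambda_0\delta+\sum_{i=1}^k\lambda_i\Theta_i,$$
where $k\geq1$, the $\Theta_i$ are theta graphs, and $\lambda_i\in\Q(t)$ is nonzero for $i\geq1$. Put $s_i=s(\Theta_i)$. Both $s_i$ and $s(\Theta_1*\cdots*\Theta_k)$ are nonzero, being compactly supported Poincar\'e polynomials of nonempty smooth varieties.

For nonnegative integers $n_0,\dots,n_k$, build a network $\Psi$ with all labels $J$ as follows. Add $n_i$ edges between the terminals of $\Theta_i$, for $1\leq i\leq k$. Join the results in series, and add $n_0+1$ edges between the two outer terminals. Each $\Theta_i$ already has an edge between its terminals, so repeated use of Lemma \ref{puncture} gives
\begin{equation}\label{family}
\Psi\approx\Pi^\circ+n_0\,t\,s(\Pi)\,\delta,\qquad\Pi=(\Theta_1+n_1ts_1\delta)*\cdots*(\Theta_k+n_kts_k\delta).
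\end{equation}
The right side is a polynomial in $n_0,\dots,n_k$ whose coefficients are combinations of a fixed finite set of networks. We use it to define $\Psi$ for parameters in the field $\Q(t,\eps)$.

Take $n_i=(\eps\lambda_its_i)^{-1}$ for $i\geq1$, and put $\gamma=\eps^k\lambda_1\cdots\lambda_k$. Then $\gamma\Pi$ is the series composition of the $\delta+\eps\lambda_i\Theta_i$, and Lemma \ref{puncture} gives
$$\gamma\Pi^\circ\approx\Big(1+\eps t\sum_{i\geq1}\lambda_is_i\Big)\delta+\eps\sum_{i\geq1}\lambda_i\Theta_i+O(\eps^2).$$
The polynomial $s(\gamma\Pi)\in\Q(t)[\eps]$ is nonzero, as its coefficient of $\eps^k$ shows. So we can choose $n_0\in\Q(t,\eps)$ with
$$n_0\,t\,s(\gamma\Pi)=\eps\lambda_0-1-\eps t\sum_{i\geq1}\lambda_is_i.$$
With these parameters, \eqref{family} becomes
\begin{equation}\label{limit}
\eps^{-1}\gamma\,\Psi\approx X+O(\eps),
\end{equation}
where the error is a combination of networks with coefficients in $\eps\,\Q(t)[\eps]$.

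Replace each edge of $G_n$ by the network $\Psi$ belonging to its label, using the same parameters for all edges with the same label. The total number of parameters is an absolute constant. By \eqref{family}, the generic value is a polynomial in these parameters, and its degree in each is at most the number of edges of $G_n$. At nonnegative integers it equals $\Poin H^*_c(M^{\gen}(\Gamma'))$ for an explicit graph $\Gamma'$. We can therefore interpolate this polynomial from the Betti numbers of polynomially many spaces $M^{\gen}(\Gamma')$, with $\Gamma'$ of polynomial size.

Now substitute the rational functions chosen above, multiply by the factor $\eps^{-1}\gamma$ of each edge, and set $\eps=0$. By \eqref{limit} the result is $\langle G_n\rangle_{\gen}$. Every step takes polynomial time, since the number of variables is bounded. This proves (1), and (3) for $M^{\gen}(\Gamma)$ follows.
\end{proof}

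\begin{rmk}
The same conclusions hold for the dimensions of the weight graded pieces of the cohomology. They determine the Betti numbers, and the proof of Lemma \ref{upper} respects the bi-grading of the model. In contrast, the Euler characteristic and the $E$-polynomial have combinatorial formulas \cite[Remark~4.4]{bibby}. Theorem \ref{main} also applies to formulas built from a bounded number of nested counting operations: the Betti numbers of either family can be computed in the counting hierarchy only if that hierarchy equals $\PSPACE$.
\end{rmk}

\begin{rmk}\label{rank}
Lemma \ref{theta} gives an obstruction that needs no hypothesis from complexity theory. Consider the matrix indexed by pairs of theta graphs, whose entry is $\Poin H_c^*(M(\Gamma))$ for the graph $\Gamma$ obtained by gluing them along their terminals. It represents the bilinear form $(1+t)^2\Poin H^*(E;K\otimes K')$ on the span of the $T_{a,b}$.

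This span contains $K=J\otimes L_a$ and $K'=J\otimes L_d^\vee$. For this pair, $H^0$ vanishes, the Euler characteristic is $-r_ar_d$, and $H^2$ is dual to $\Hom_S(S/\fm^d,S/\fm^a)$. With $r_j=0$ for $j\leq0$, we get
$$\Poin H^*(E;K\otimes K')=r_ar_d\,t+(r_a-r_{a-d})(t+t^2).$$
The triangular matrix $(r_{a-d})$ has infinite rank, so our matrix has infinite rank over $\Q(t)$. By Poincar\'e duality the same holds for ordinary cohomology. For a graph polynomial definable in monadic second order logic with modular counting, such as the Tutte polynomial, these connection matrices have finite rank \cite{kotekmakowsky}. Hence the Poincar\'e polynomial of $M(\Gamma)$ has no such definition, even on series-parallel graphs.
\end{rmk}

\begin{rmk}
For the spaces $M(\Gamma)$, our reduction uses an exponentially long signed sum, and we do not know whether a polynomial-time reduction exists. Our results also leave open whether there is a formula in the special case of complete graphs, that is, for the ordered configuration spaces of $E$.
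\end{rmk}

\end{document}
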